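\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\B}{\mathcal B}

\title[Framed instanton homology and two congruences]{Framed instanton homology of surgeries from two congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Ghosh and Miller Eismeier for the framed instanton homology over $\F=\Z/2$ of surgeries on a knot, including the exceptional slope and the divisibility statements. The proof uses Floer's exact triangle, the blow-up formula, and one computation on $T^3\#T^3$. It needs no equivariant instanton homology.

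The same computation shows that the dimension is divisible by $8$ for every admissible bundle, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a $1$-cycle in a closed, connected, oriented $3$-manifold $Y$. By applying Floer's construction to $Y\#T^3$, Kronheimer and Mrowka \cite{KMknots} obtained a group $I^\#(Y,w)$, the framed instanton homology. Its isomorphism type depends on $w$ only through the class $[w]_2\in H_1(Y;\F)$, where $\F=\Z/2$.

As $Y$ runs over the Dehn surgeries on a fixed knot, the dimension of this group follows a rigid pattern. Baldwin and Sivek \cite{BS} found the pattern over $\mathbb C$. Li and Ye \cite[Theorem 1.1]{LY} showed that over any field the dimension for slope $p/q$ is $qr+|p-q\nu|$, for certain integers $r$ and $\nu$, with one possible exception. If $p/q=\nu$ is even, the two choices of $[w]_2$ give dimensions $r$ and $r+2$, in an undetermined order.

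Over $\F$, Ghosh and Miller Eismeier proved that the exception always occurs, determined the order, and showed that $r$ and $\nu$ are multiples of $4$. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.3]{GME}}]\label{thm:main}
Every knot $K\subset S^3$ determines integers $M(K),r_2(K)\in4\Z$, with $r_2(K)\ge|M(K)|$, such that
\[
\dim I^\#(S^3_{p/q}(K),w;\F)=
\begin{cases}
r_2(K)+2 & \text{if } p/q=M(K)\text{ and }[w]_2=0,\\
q\,r_2(K)+|p-qM(K)| & \text{otherwise,}
\end{cases}
\]
for all coprime $p,q$ with $q\ge0$ and all $1$-cycles $w$.
\end{theorem}

The proof in \cite{GME} goes through Fr{\o}yshov's invariant $q_3$. It uses equivariant instanton complexes, a natural identification of their homology with $I^\#$, maps and inequalities for indefinite cobordisms, and the distance-two surgery triangle. Part of this foundation has since appeared in \cite{DLM}. We replace all of it by two congruences, in which no knot appears. From now on coefficients are in $\F$, and $|H_1(Y)|$ denotes the order of $H_1(Y;\Z)$, or $0$ if that group is infinite.

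\begin{theorem}\label{thm:cong}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $[w]_2\ne0$, then $\dim I^\#(Y,w)\equiv|H_1(Y)|\pmod4$.
\item Let $W\colon S^3\to Y$ be a cobordism and $S\subset W$ a closed oriented surface. If $I^\#(W,S)=I^\#(W,\varnothing)\neq0$, then $S\cdot S\equiv0\pmod4$.
\end{enumerate}
\end{theorem}

Both parts come from one operator. Deleting an interval times a punctured $T^3$ from the cylinder on $Y\#T^3$ makes the instanton homology of $T^3\#T^3$ act on that of $Y\#T^3$. The flat connections on $T^3\#T^3$ form copies of $SO(3)$. A point class gives an operator $\pi$ which separates the two flat connections on $T^3$, and this yields (b). When $[w]_2\neq0$, the generator of $H_2(SO(3);\F)$ exhibits $\pi$ as a commutator, and taking a trace yields (a).

Given Theorem \ref{thm:cong}, the deduction of Theorem \ref{thm:main} is a count of dimensions in Floer's triangle. The integer $M(K)$ appears as the largest $n$ for which the trace of $n$-surgery, with the trivial bundle, induces a nonzero map.

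The operator $\pi$ also settles \cite[Question 1.11]{GME}. Call $(Y,w)$ \textbf{admissible} if $w$ has odd intersection number with some closed oriented surface.

\begin{theorem}\label{thm:eight}
If $(Y,w)$ is admissible, then $8$ divides $\dim I^\#(Y,w)$. Consequently $r_2(K)\equiv M(K)\pmod8$ for every knot $K$.
\end{theorem}

The relation between $M(K)$ and $q_3$ is a separate result of \cite{GME}, which we do not reprove.

\subsection*{Dependence on earlier work}
We assume the standard package of instanton homology for admissible pairs, recalled in Section \ref{sec:bg}. No result of \cite{GME} or \cite{DLM} is used, nor is the dimension formula of \cite{LY}.

Several ideas are borrowed. Tracking the maps out of $I^\#(S^3)$, and then inducting over the Farey graph, is the strategy of \cite{BS}. Li and Ye \cite{LY} use the blow-up formula and the $\Z/4$-grading to carry out this strategy over any field; our use of Theorem \ref{thm:cong}(b) is a mod $8$ form of their grading argument. The role of $H_*(SO(3))$ in connected sums goes back to Fukaya \cite{Fuk}, and was applied to $I^\#$ by Scaduto \cite{Sca}. Our operators are modeled on the action of $H_*(SO(3);\F)$ on the equivariant complexes used in \cite{GME}, though we need no comparison with it. The commutator relation is analogous to the one in Shumakovitch's splitting of mod $2$ Khovanov homology \cite{Shu}.

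\subsection*{Organization}
Section \ref{sec:bg} collects the background. In Section \ref{sec:op} we construct $\pi$ and prove Theorem \ref{thm:cong}. Theorem \ref{thm:main} is proved for integer slopes in Section \ref{sec:int} and for all slopes in Section \ref{sec:rat}. Section \ref{sec:adm} contains the proof of Theorem \ref{thm:eight}, which is not needed for the rest.

\section{Background}\label{sec:bg}

\subsection{Instanton homology}
An admissible pair $(Y,w)$ determines a $U(2)$-bundle with $c_1$ dual to $w$. Its Floer homology $I(Y,w)$, defined with the determinant-one gauge group, is finite-dimensional and relatively $\Z/8$-graded. We use the following properties \cite{Don,KMunknot,Sca}.

\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Let $W$ be a compact connected oriented $4$-manifold with a relative $2$-cycle $c$, such that $\partial(W,c)$ is a nonempty union of admissible pairs. There is a homogeneous map $I(W,c)$ from the tensor product of the incoming groups to that of the outgoing groups. A cylinder induces the identity, and gluing along one boundary component corresponds to composition. The map is unchanged if we add to $c$ a closed cycle which vanishes in $H_2(W;\F)$.
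\item\label{I2} Adding a closed oriented surface $S$ to $c$ changes the degree of $I(W,c)$ by $\pm(2\,S\cdot S+4\,c\cdot S)$ modulo $8$. This is the index formula, together with $p_1\equiv c^2 \pmod 4$.
\item\label{I3} If $c$ misses the blown-up point, then $I(W\#\overline{\mathbb{CP}}{}^2,c)=I(W,c)$. This is the simplest blow-up formula; see \cite[\S4]{LY} for arbitrary coefficients.
\end{enumerate}

In particular, adding a closed oriented surface $S\subset Y$ to the cycle $[0,1]\times w$ in the cylinder gives an involution $\tau_S$ of $I(Y,w)$, of degree $4\,w\cdot S$. It is induced by tensoring with the real line bundle dual to $S$.

Write $T^3=T\times\gamma$, with $T$ a $2$-torus and $\gamma$ a circle. Let $T^\circ$ be the complement of an open ball which misses $T$ and $\gamma$, and put $\tau=\tau_T$. The pair $(T^3,\gamma)$ has exactly two projectively flat connections, $\alpha$ and $\tau\alpha$, which we simply call flat. They are irreducible, and $H^*(T^3;\ad\alpha)=0$. For any pair $(Y,w)$, set
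\[
\II(Y,w)=I(Y\#T^3,w+\gamma).
\]
A cobordism $(W,c)\colon(Y,w)\to(Y',w')$ induces a map $\II(W,c)$ commuting with $\tau$. To define it, replace a neighborhood of a path joining the two ends by $[0,1]\times T^\circ$.

The framed homology $I^\#(Y,w)$ is the quotient of $\II(Y,w)$ by $\tau$. Since $\tau$ has degree $4$, the map $v\mapsto v+\tau v$ identifies it naturally with the fixed subspace of $\tau$. We have $I^\#(S^3)=\F$. By \cite[Corollary 1.4]{Sca}, for the absolute $\Z/2$-grading,
\begin{equation}\label{eq:euler}
\chi\big(I^\#(Y,w)\big)=|H_1(Y)|.
\end{equation}
We index the summands $\II_j$, $j\in\Z/8$, so that $j$ reduces to this grading.

\subsection{Cohomology classes}\label{subsec:classes}
Let $\B^*(X)$ be the space of irreducible connections with fixed determinant on a $U(2)$-bundle $E\to X$, modulo determinant-one gauge transformations. A class $\eta\in H^k(\B^*(W);\F)$ with $k\le3$ can be evaluated on the $k$-dimensional moduli spaces of a cobordism. This gives a map $I(W,c;\eta)$, of degree $k$ lower than $I(W,c)$ and linear in $\eta$. Under gluing, products of classes correspond to composites of maps. In particular, a class on $\B^*(Y)$ acts on $I(Y,w)$, and inserting it at an end of $W$ amounts to composing with this operator. See \cite[\S7.3]{Don}, and \cite[\S4]{KMwebs} for mod $2$ classes. No bubbling occurs in these dimensions.

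We need a mod $2$ version of Donaldson's $\mu$-map. Let $X$ be compact and connected. Form the homotopy quotient $\widehat\B$ of the irreducible connections by the gauge transformations of constant determinant. It fibers over $\B^*(X)$ with fiber $BU(1)$, so there is an exact sequence
\[
0\to H^2(\B^*(X);\F)\to H^2(\widehat\B;\F)\to H^2(BU(1);\F).
\]
The universal bundle $\mathbb E\to\widehat\B\times X$ restricts over a fiber to $H\boxtimes E$, where $H$ is the universal line bundle. So for $z\in H_2(X;\F)$, the slant product $c_2(\mathbb E)/z$ restricts on the fiber to $\langle c_1(E),z\rangle\,c_1(H)$. Whenever $\langle c_1(E),z\rangle=0\in\F$, it therefore descends to a unique class
\[
y(z)\in H^2(\B^*(X);\F).
\]
By uniqueness, $y(z)$ is linear in $z$ and compatible with restriction to submanifolds. If a family of connections is carried by a $U(2)$-bundle over $R\times X$ whose determinant is pulled back from $X$, then $y(z)|_R$ is $c_2/z$ for that bundle.

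\subsection{The surgery exact triangle}
Fix a knot $K\subset S^3$. For $s\in\mathbb Q\cup\{\infty\}$, write $Y_s=S^3_s(K)$, and let $k_s\subset Y_s$ be the core of the filling. Slopes $s=p/q$ and $t=p'/q'$ are \emph{adjacent} if $|pq'-p'q|=1$. In that case a $2$-handle attached along $k_s$ gives a cobordism $W_{s,t}\colon Y_s\to Y_t$.

A \emph{triad} is a triple $(s,t,u)$ of pairwise adjacent slopes in increasing cyclic order, such as $(\infty,n,n+1)$. Equivalently, $Y_t$ and $Y_u$ are the $0$- and $1$-surgeries on $k_s$ for a suitable framing. Cyclic permutations of triads are triads.

\begin{theorem}[{Floer; \cite[Theorem 2.1 and \S7.5]{Sca}}]\label{thm:floer}
For a triad $(s,t,u)$ and a $1$-cycle $w$ in the exterior of $K$, there is an exact triangle
\[
\cdots\to I^\#(Y_s,w)\to I^\#(Y_t,w)\to I^\#(Y_u,w+k_u)\to I^\#(Y_s,w)\to\cdots.
\]
The maps are induced by $W_{s,t}$, $W_{t,u}$ and $W_{u,s}$. The first carries the cycle $[0,1]\times w$. The second carries this cycle plus the cocore of the handle, and the third carries it plus the core.
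\end{theorem}

Let $w_0=\varnothing$, and let $w_1$ be a meridian of $K$ lying in the exterior. For $\epsilon\in\{0,1\}$, put
\[
d_\epsilon(s)=\dim I^\#(Y_s,w_\epsilon),\qquad f^\epsilon_{s,t}=I^\#(W_{s,t},[0,1]\times w_\epsilon).
\]
If $s$ has odd numerator, then $H_1(Y_s;\F)=0$ and $d_0(s)=d_1(s)$. In particular $d_\epsilon(\infty)=1$. If the numerator is even, then $H_1(Y_s;\F)=\F$ is generated by $w_1$, and also by $k_s$. So it suffices to compute $d_0$ and $d_1$, and in either case $\dim I^\#(Y_s,w_\epsilon+k_s)=d_{1-\epsilon}(s)$.

\begin{lemma}\label{lem:triad}
For every triad $(s,t,u)$ and $\epsilon\in\{0,1\}$,
\begin{align}
d_{1-\epsilon}(u)&=d_\epsilon(s)+d_\epsilon(t)-2\rank f^\epsilon_{s,t},\label{eq:rank}\\
f^\epsilon_{s,u}&=f^\epsilon_{t,u}\circ f^\epsilon_{s,t}.\label{eq:comp}
\end{align}
\end{lemma}

\begin{proof}
The first identity follows from Theorem \ref{thm:floer}. In $W_{s,t}\cup W_{t,u}$, the second handle is attached along a $(-1)$-framed meridian of the first attaching circle. Blowing it down identifies this cobordism with $W_{s,u}\#\overline{\mathbb{CP}}{}^2$, with the exceptional sphere disjoint from $[0,1]\times w_\epsilon$. Now apply \ref{I3}.
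\end{proof}

\section{An operator on instanton homology}\label{sec:op}

\subsection{The manifold $T^3\#T^3$}
Let $U=[-1,1]\times T^\circ$, with the cycle $[-1,1]\times\gamma$, and let $Z=\partial U\cong T^3\#T^3$. We omit the cycle from the notation for $I(Z)$. The two tori $T_\pm=\{\pm1\}\times T$ each meet it once. They give involutions $\tau_\pm$ of degree $4$, and we set
\[
g=\tau_-\tau_+,\qquad y_Z=y(T_-+T_+).
\]

\begin{lemma}\label{lem:model}
Each $I_j(Z)$, $j\in\Z/8$, has a basis of two elements exchanged by $g$. After a shift of the grading, $y_Z\colon I_{j+2}(Z)\to I_j(Z)$ is an isomorphism for $j=0,1,4,5$.
\end{lemma}

\begin{proof}
\emph{Step 1: the flat connections.}
A flat connection on $Z$ consists of $\alpha$ or $\tau\alpha$ on each summand, glued by an element of $SU(2)/\pm1$. So the critical set is four copies of $SO(3)$, permuted simply transitively by $G=\{1,\tau_-,\tau_+,g\}$. It is Morse--Bott, since $\dim H^1(Z;\ad)=3$ by Mayer--Vietoris.

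Let $R$ be any one of the components, so that $H^*(R;\F)=\F[a]/(a^4)$. Let $L\to R$ be the complex line bundle associated with the double cover $SU(2)\to R$. Then $c_1(L)\equiv a^2$ modulo $2$. Changing the sign of the gluing parameter is undone by the gauge transformation $-1$ on one summand. Hence the family $R$ is carried by a bundle over $R\times Z$ which is $E$ over the first summand and $L\boxtimes E$ over the second. Therefore
\[
y_Z|_R=\langle c_1(E),T_+\rangle\,c_1(L)=a^2.
\]

\emph{Step 2: the chain complex.}
Since $G$ acts freely on the critical set, we may use a regular $G$-invariant holonomy perturbation \cite[\S5.1]{KMunknot}. Choose one of small size $\varepsilon$ which restricts to a Morse function with four critical points on $R$. The Floer complex $C$ is generated by critical points $x_0,x_1,x_2,x_3$ near $R$, of degrees $0,1,2,3$, together with their $G$-translates. Thus $C_j$ has basis $x_j,gx_j$ for $0\le j\le3$, and $C_{j+4}=\tau_+C_j$.

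Consider a trajectory of index $i-j$ from a generator of degree $i$ to one of degree $j$, where $0\le j<i\le3$. In the quotient by $G$, a path near the critical set closes it up to a loop of index zero. Around a loop, both the index and the change in the Chern--Simons functional are fixed nonzero multiples of $p_1$ of the resulting bundle on $S^1\times Z$. So the trajectory has energy $O(\varepsilon)$. By Uhlenbeck compactness, it stays in a small tubular neighborhood of one critical component.

Let $N$ be this neighborhood of $R$. The trajectories in $N$ make the span of $x_0,\dots,x_3$ into a complex $C^R$, and $H^*(N;\F)=H^*(R;\F)$ acts on its homology. Between the degrees $0,\dots,3$, the operators $\partial$ and $y_Z$ on $C$ are those of $C^R\oplus C^{gR}$. The other two components describe the degrees $4,\dots,7$ in the same way.

\emph{Step 3: the complex $C^R$.}
We claim that $C^R$ has zero differential, and that $y_Zx_3=x_1$ and $y_Zx_2=x_0$. This is the usual Morse--Bott identification with $H_*(R;\F)$ and its cap product. Here is a direct argument, in the style of Floer's cup-length estimate \cite{Flo}.

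Let $V_1\colon T^3\sqcup T^3\to Z$ be the $1$-handle cobordism, and let $V_2$ be its reverse. Their composite $V$ is the connected sum of two copies of $[0,1]\times T^3$. On its ends, prescribe the flat connections which define $R$. The unperturbed moduli space of energy zero consists of the flat connections on $V$, and restriction to $Z$ identifies it with $R$. It is regular, because $H^2(V;\ad)=0$ by Mayer--Vietoris. It therefore survives the small perturbation, and the class $a\,y_Z=a^3$ evaluates on it to $1$.

Now stretch the neck along $Z$. The perturbed equation on the neck is a gradient flow, so the energy remains $O(\varepsilon)$, uniformly in the length. Thus all slices of the neck remain in $N$, and solutions can break only along trajectories in $N$. Counting solutions of small energy on $V_1$ and $V_2$ gives a homogeneous class $v\in H(C^R)$ and a functional $v^*$ on $H(C^R)$. The composition law gives
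\[
v^*(a\,y_Z\,v)=v^*(y_Z\,a\,v)=1.
\]
So $v$, $av$, $y_Zv$ and $y_Zav$ are nonzero classes in four consecutive degrees. They must be represented by $x_3,x_2,x_1,x_0$, which proves the claim.

\emph{Step 4: conclusion.}
Applying Step 3 to each component, we find that $\partial$ vanishes on $C_j$ for $j\neq0,4$, and that $y_Z\colon C_{j+2}\to C_j$ is an isomorphism for $j=0,1,4,5$. Since $y_Z$ is a chain map, $\partial C_0=\partial y_ZC_2=y_Z\partial C_2=0$. Likewise $\partial C_4=0$. Hence $I(Z)=C$.
\end{proof}

\subsection{The operator $\pi$}

\begin{prop}\label{prop:pi}
The groups $\II(Y,w)$ carry endomorphisms $\pi$ of degree $0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item They commute with all cobordism maps $\II(W,c)$.
\item $\pi+\tau\pi\tau=1$.
\item If $[w]_2\neq0$, there are endomorphisms $A$ of degree $-2$ and $B,B'$ of degree $2$ with $AB+BA=\pi$ and $AB'+B'A=1$.
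\end{enumerate}
\end{prop}

\begin{proof}
Let $e\in I_j(Z)$ be the class defined by $U$. Since $T_-+T_+$ bounds in $U$, we have $ge=e$ and $y_Ze=0$.

The cylinder $[-2,2]\times(Y\#T^3)$ contains $U$. Let $P$ be the complement of the interior of $U$, viewed as a cobordism from $(Y\#T^3)\sqcup Z$ to $Y\#T^3$. Inserting $x\in I(Z)$ at the end $Z$ gives an endomorphism $\Phi(x)$ of $\II(Y,w)$, linear in $x$. Gluing $U$ back in shows that
\[
\Phi(e)=1.
\]
In particular $e\neq0$, as one sees by taking $Y=S^3$. By Lemma \ref{lem:model}, $y_Z$ is injective in degrees $2,3,6,7$, so $j\in\{0,1,4,5\}$. The lemma now shows that $I_j(Z)=y_ZI_{j+2}(Z)$, and that $e=b+gb$ for some $b\in I_j(Z)$. Define $\pi=\Phi(b)$. It has degree $0$ because $b$ and $e$ have the same degree.

(i) The cobordism defining $\II(W,c)$ contains $[0,1]\times T^\circ$. We can slide the deleted copy of $U$ along this region from one end to the other.

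(ii) In $P$, the torus $T_-$ is homologous to the incoming copy of $T$, and $T_+$ to the outgoing copy. By \ref{I1}, $\Phi(gx)=\tau\Phi(x)\tau$. Apply $\Phi$ to $e=b+gb$.

(iii) By Poincar\'e duality there is a class $\Sigma\in H_2(Y;\F)$ with $w\cdot\Sigma=1$. Then $(w+\gamma)\cdot(\Sigma+T)=0$, so $A=y(\Sigma+T)$ is an operator on $\II(Y,w)$. The two copies of $\Sigma$ are homologous in $P$, so
\[
(\Sigma+T)_{\rm out}+(\Sigma+T)_{\rm in}=T_++T_-\quad\text{in }H_2(P;\F).
\]
Applying $y$ to this relation gives
\[
A\,\Phi(x)+\Phi(x)\,A=\Phi(y_Zx).
\]
Choose $x,x'\in I_{j+2}(Z)$ with $y_Zx=b$ and $y_Zx'=e$. Take $B=\Phi(x)$ and $B'=\Phi(x')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cong}}
(a) The involution $\tau$ exchanges $\II_j$ and $\II_{j+4}$. Taking the trace of Proposition \ref{prop:pi}(ii) on $\II_j$ gives
\begin{equation}\label{eq:trace}
\dim\II_j\equiv\tr(\pi|\II_j)+\tr(\pi|\II_{j+4})\pmod2.
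\end{equation}
Hence $\dim I^\#_{\rm odd}=\dim\II_1+\dim\II_3$ is congruent modulo $2$ to the trace of $\pi$ on $\II_{\rm odd}$. The operators $A$ and $B$ preserve $\II_{\rm odd}$, so $\pi$ is a commutator there, and this trace vanishes. By \eqref{eq:euler},
\[
\dim I^\#(Y,w)=|H_1(Y)|+2\dim I^\#_{\rm odd}\equiv|H_1(Y)|\pmod4.
\]

(b) The space $\II(S^3)$ has basis $\alpha,\tau\alpha$, in different degrees. By Proposition \ref{prop:pi}(ii), $\pi$ fixes one of these and kills the other. Name them so that $\pi\alpha=\alpha$ and $\pi\tau\alpha=0$. Put $v=\II(W,\varnothing)\alpha$ and $v'=\II(W,S)\alpha$. The hypothesis says that
\[
v+\tau v=v'+\tau v'\neq0.
\]
By Proposition \ref{prop:pi}(i), $\pi$ fixes $v$ and $v'$ and kills $\tau v$ and $\tau v'$. Applying $\pi$, we obtain $v=v'\neq0$. So the two maps have the same degree modulo $8$. Since $S$ is disjoint from $[0,1]\times\gamma$, \ref{I2} gives $2\,S\cdot S\equiv0\pmod8$.\qed

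\section{Integer surgeries}\label{sec:int}

Let $\rho_\epsilon(n)=\rank f^\epsilon_{\infty,n}\in\{0,1\}$. For the triad $(\infty,n,n+1)$, equation \eqref{eq:rank} reads
\begin{equation}\label{eq:step}
d_{1-\epsilon}(n+1)=d_\epsilon(n)+1-2\rho_\epsilon(n).
\end{equation}
Applying this twice,
\begin{equation}\label{eq:twostep}
d_\epsilon(n+2)-d_\epsilon(n)=2-2\rho_\epsilon(n)-2\rho_{1-\epsilon}(n+1).
\end{equation}
The two parts of Theorem \ref{thm:cong} determine the shapes of $\rho_0$ and $\rho_1$.

\begin{lemma}\label{lem:rho0}
We have $\rho_0(n+1)\le\rho_0(n)$, with equality unless $4$ divides $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:comp}, $f^0_{\infty,n+1}=f^0_{n,n+1}\circ f^0_{\infty,n}$, which gives the inequality. If it is strict, then $f^0_{\infty,n}(1)$ is a nonzero element of $\ker f^0_{n,n+1}$.

By Theorem \ref{thm:floer} for the triad $(n,n+1,\infty)$, this kernel is the image of $I^\#(S^3,k_\infty)$ under the map induced by $W_{\infty,n}$ and the core of its handle. Here $k_\infty$ is the $1$-cycle $K$, and a Seifert surface in $[0,1]\times S^3$ induces an isomorphism $I^\#(S^3)\to I^\#(S^3,k_\infty)$. So the kernel is spanned by $I^\#(W_{\infty,n},S)(1)$, where $S$ is the Seifert surface capped off by the core. Since the field is $\F$, it follows that
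\[
I^\#(W_{\infty,n},S)=I^\#(W_{\infty,n},\varnothing)\ne0.
\]
As $S\cdot S=n$, Theorem \ref{thm:cong}(b) shows that $4$ divides $n$.
\end{proof}

\begin{lemma}\label{lem:rho1}
We have $\rho_1(n)=\rho_0(n+2)$ for every $n$.
\end{lemma}

\begin{proof}
Let $n$ be even. By Theorem \ref{thm:cong}(a), $d_1(n+2)-d_1(n)\equiv2\pmod4$. So \eqref{eq:twostep} gives $\rho_1(n)=\rho_0(n+1)$, and this equals $\rho_0(n+2)$ by Lemma \ref{lem:rho0}.

Let $n$ be odd. The left side of \eqref{eq:twostep} is then independent of $\epsilon$, so
\[
\rho_1(n)+\rho_0(n+1)=\rho_0(n)+\rho_1(n+1).
\]
Lemma \ref{lem:rho0} gives $\rho_0(n+1)=\rho_0(n)$. Thus $\rho_1(n)=\rho_1(n+1)$, which equals $\rho_0(n+2)$ by the preceding paragraph.
\end{proof}

\begin{prop}\label{prop:int}
Theorem \ref{thm:main} holds for integer slopes. Moreover, $\rho_0(n)=1$ exactly when $n\le M(K)$, and $\rho_1(n)=1$ exactly when $n\le M(K)-2$.
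\end{prop}

\begin{proof}
Suppose $\rho_0$ were constant. By Lemma \ref{lem:rho1} and \eqref{eq:twostep}, the difference $d_0(n+2)-d_0(n)$ would be a nonzero constant. This is impossible for a nonnegative function on $\Z$. So there is a largest integer $M=M(K)$ with $\rho_0(M)=1$. The two lemmas give the stated values of $\rho_0$ and $\rho_1$, and show that $4$ divides $M$.

Put $r=r_2(K)=d_1(M)$. Then $r\ge|M|$ by \eqref{eq:euler}, and $r\equiv|M|\equiv0\pmod4$ by Theorem \ref{thm:cong}(a). Since $M\pm1$ are odd, \eqref{eq:step} gives
\[
d_0(M\pm1)=d_1(M\pm1)=r+1,\qquad d_0(M)=r+2.
\]
Finally, $\rho_0$ and $\rho_1$ both vanish for $n\ge M+1$, and both equal $1$ for $n\le M-2$. So \eqref{eq:step} gives $d_0(n)=d_1(n)=r+|n-M|$ for all $n\neq M$.
\end{proof}

\section{Rational surgeries}\label{sec:rat}

\subsection{Preliminaries}
The \emph{mediant} of adjacent rationals $s=p_1/q_1<t=p_2/q_2$, written with positive denominators, is $u=(p_1+p_2)/(q_1+q_2)$. The triple $(s,u,t)$ is a triad. Recall two elementary facts about the Farey graph. Every adjacent pair $s<t$ is obtained from some pair $n<n+1$ by repeatedly replacing one member with the mediant. Every non-integral rational is the mediant of an adjacent pair.

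\begin{lemma}\label{lem:back}
If $s<t$ are adjacent rationals, then $f^1_{t,s}=0$ and $\rank f^0_{t,s}\le1$.
\end{lemma}

\begin{proof}
If $u$ is the mediant of $s$ and $t$, then \eqref{eq:comp} gives
\[
f^\epsilon_{u,s}=f^\epsilon_{t,s}\circ f^\epsilon_{u,t},\qquad f^\epsilon_{t,u}=f^\epsilon_{s,u}\circ f^\epsilon_{t,s}.
\]
So the conclusion passes from the pair $s<t$ to the pairs $s<u$ and $u<t$. It remains to treat $s=n$ and $t=n+1$. In this case
\[
f^\epsilon_{n+1,n}=f^\epsilon_{\infty,n}\circ f^\epsilon_{n+1,\infty},
\]
which has rank at most $1$. If $n>M-2$, then $f^1_{\infty,n}=0$. If $n\le M-2$, then $d_0(n)=d_1(n+1)+1$, and \eqref{eq:rank} for the triad $(n+1,\infty,n)$ shows that $f^1_{n+1,\infty}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The case $q=0$ is $\dim I^\#(S^3)=1$, and the case $q=1$ is Proposition \ref{prop:int}. We proceed by induction on $q$. For $q\ge2$, write $u=p/q$ as the mediant of $s=p_1/q_1<t=p_2/q_2$, so that $q_1,q_2<q$.

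The slopes $s$ and $t$ lie in a common interval $[n,n+1]$. Hence $p_1-q_1M$ and $p_2-q_2M$ do not have opposite signs. Apply \eqref{eq:rank} to the triad $(t,s,u)$ with $\epsilon=1$. Lemma \ref{lem:back} and the inductive hypothesis give
\[
d_0(u)=d_1(s)+d_1(t)=qr+|p-qM|.
\]
If $p$ is odd, then $d_1(u)=d_0(u)$ and we are done.

If $p$ is even, then $p_1$ and $p_2$ are odd, so $d_0$ and $d_1$ agree at $s$ and at $t$. Taking $\epsilon=0$ in \eqref{eq:rank} and using Lemma \ref{lem:back}, we get
\[
d_1(u)=d_0(u)-2\rank f^0_{t,s}\in\{d_0(u),\,d_0(u)-2\}.
\]
Now $d_0(u)\equiv p\pmod4$, because $r$ and $M$ are multiples of $4$ and $p$ is even. Also $d_1(u)\equiv p\pmod4$, by Theorem \ref{thm:cong}(a). Therefore $d_1(u)=d_0(u)$.\qed

\section{Admissible pairs}\label{sec:adm}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
Let $S\subset Y$ be a closed oriented surface with $w\cdot S$ odd. The involution $\tau_S$ of $\II(Y,w)$ has degree $4$, and it commutes with $\pi$ by Proposition \ref{prop:pi}(i). So the two traces in \eqref{eq:trace} are equal, and every $\II_j$ has even dimension.

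Next take $A$ and $B'$ from Proposition \ref{prop:pi}(iii). The relation $AB'+B'A=1$ implies that $A^2$ commutes with $B'$. For an indeterminate $t$, it also gives
\[
(A+tB')^2=A^2+t+t^2(B')^2.
\]
Triangularize $A^2$ and $(B')^2$ simultaneously over the algebraic closure of $\F$. The diagonal entries on the right then have the form $\lambda+t+\lambda't^2$, which is nonzero. So $A+tB'$ is invertible over $\F(t)$. It exchanges $\II_1\oplus\II_5$ and $\II_3\oplus\II_7$, whence $\dim\II_1=\dim\II_3$.

Since $b_1(Y)>0$, equation \eqref{eq:euler} now gives
\[
\dim I^\#(Y,w)=2\dim I^\#_{\rm odd}=4\dim\II_1\equiv0\pmod8.
\]
For the admissible pair $(S^3_0(K),w_1)$, this dimension is $r_2(K)+|M(K)|$. As $4$ divides $M(K)$, we conclude that $r_2(K)\equiv M(K)\pmod8$.
\end{proof}

\begin{thebibliography}{KM11b}

\bibitem[BS21]{BS} J.~A. Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021), 1113--1175.

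\bibitem[DLM26]{DLM} A.~Daemi, X.~Liu and M.~Miller Eismeier, \emph{Instantons, indefinite $4$-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[Don02]{Don} S.~K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem[Flo89]{Flo} A.~Floer, \emph{Cuplength estimates on Lagrangian intersections}, Comm. Pure Appl. Math. \textbf{42} (1989), 335--356.

\bibitem[Fuk96]{Fuk} K.~Fukaya, \emph{Floer homology of connected sum of homology $3$-spheres}, Topology \textbf{35} (1996), 89--136.

\bibitem[GME25]{GME} S.~Ghosh and M.~Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's invariant}, arXiv:2511.18885.

\bibitem[KM11a]{KMknots} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem[KM11b]{KMunknot} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

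\bibitem[KM19]{KMwebs} P.~B. Kronheimer and T.~S. Mrowka, \emph{A deformation of instanton homology for webs}, Geom. Topol. \textbf{23} (2019), 1491--1547.

\bibitem[LY25]{LY} Z.~Li and F.~Ye, \emph{Instanton dimensions of knot surgeries over arbitrary fields}, arXiv:2511.17877.

\bibitem[Sca15]{Sca} C.~W. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

\bibitem[Shu14]{Shu} A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\end{thebibliography}
\end{document}
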